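\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\setlist[enumerate]{label=(\alph*),itemsep=1pt}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\Top}[1]{\overline{#1}^{\,\mathrm{Borel}}}
\newcommand{\Bas}{\mathcal{B}}
\newcommand{\lt}{\mathsf{l}}
\newcommand{\rt}{\mathsf{r}}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\fo}{fo}

\begin{document}

\title{Borel Clones on Finite Sets}
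\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Borel clone on a finite set $A$ is a family of Borel operations $A^n \to A$, $n \le \omega$, that contains the projections and is closed under composition.
Chen and Ziba studied these for $A = \{0,1\}$, sorting them by their finitary parts.
We treat an arbitrary finitary clone $G$ on an arbitrary finite set.
We prove that $G$ has exactly one Borel extension if and only if it is supernilpotent.
Otherwise it has finitely many minimal proper extensions, because every discontinuous Borel operation has a minor in an explicit finite list.
We also prove that $G$ contains a near-unanimity operation if and only if every analytic partial operation that is locally in $G$ extends to an iterated pointwise limit of members of $G$.
In that case the greatest Borel extension consists of these iterated limits, and is generated by $G$ and one further operation.
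These results give the exact range, among finite algebras, of Pettis's automatic continuity theorem and of the Lusin--Dyck separation theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

Two classical theorems describe the Borel functions $f : 2^\omega \to 2$ that respect some structure on $2 = \{0,1\}$.
If $f$ is additive mod $2$, then by Pettis's theorem it is a sum of finitely many variables.
If $f$ is monotone, then by Dyck's refinement of the Lusin separation theorem it can be written with countable conjunctions and disjunctions, without negation; see \cite[9.9, 28.12]{Kechris}.
In the first case, allowing infinitely many variables produces nothing new.
In the second, it produces only what can be reached from finitary functions by taking limits.

Chen and Ziba \cite{CZ} placed both facts in the framework of \defn{clones}, that is, families of operations containing the projections and closed under composition.
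They classified a large part of the lattice of clones of Borel operations on $2$, starting from these two theorems and from Post's list \cite{Post} of the finitary clones.
No comparable list is available on larger sets, since three elements already carry continuum many finitary clones (see \cite{Lau}).

In this paper we determine, for every finitary clone on every finite set, whether the analogue of each of the two theorems holds.
The answers are two conditions that were introduced in universal algebra for unrelated reasons: supernilpotence, and the presence of a near-unanimity operation.

\subsection{The bundle of Borel clones}

Fix a finite set $A$.
A \defn{Borel clone} on $A$ is a clone of Borel operations $A^n \to A$, $1 \le n \le \omega$.
Following \cite{CZ}, we say that it lies \defn{over} its finitary part $G$, and we call the set of all Borel clones over $G$ the \defn{fiber} over $G$.

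Each fiber is an interval.
Its least element $\ang{G}$ consists of the \defn{terms}, which are the members of $G$ with dummy variables added.
Let $\overline{G}$ be the set of operations that agree with some term on each finite set of inputs; equivalently, they preserve every finitary relation preserved by $G$.
The greatest element of the fiber is the set $\Top{G}$ of Borel members of $\overline{G}$.
Closing the terms under pointwise limits of sequences gives a third clone $\Lim(G)$, so that
\[
\ang{G} \subseteq \Lim(G) \subseteq \Top{G}.
\]
Pettis's theorem says that all three coincide for the affine clone on $2$.
Dyck's theorem implies that the last two coincide for the monotone clone.

For an example on a larger set, let $G$ consist of the word maps on the symmetric group $S_3$.
The iterated commutators $[x^2, y_0, \dotsc, y_n]$ converge pointwise, to $x^2$ if all the $y_i$ are odd permutations, and to the identity otherwise.
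The limit is discontinuous, so $\ang{G} \ne \Lim(G)$.
We will see that this never happens for a nilpotent group.

\subsection{Main results}

A clone is \defn{supernilpotent} if its members satisfy a certain higher-dimensional version of the term condition defining abelian algebras (Definition~\ref{def:tc}).
On $2$, the supernilpotent clones are those consisting of affine functions.
The word maps of a finite group form a supernilpotent clone iff the group is nilpotent; see \cite{AM}.

\begin{theorem}[see Section~\ref{sec:auto}]
\label{thm:intro-rigid}
For a finitary clone $G$ on a finite set, the following are equivalent.
\begin{enumerate}
\item There is exactly one Borel clone over $G$.
\item Every Baire measurable operation in $\overline{G}$ depends on only finitely many variables.
\item $G$ is supernilpotent.
\end{enumerate}
\end{theorem}

There is no further hypothesis on $G$: it need not be finitely generated, idempotent, or contain a Mal'cev operation.

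When the conditions fail, there are only finitely many minimal reasons.
A \defn{minor} of an operation is obtained by identifying and renaming its variables.

\begin{theorem}[see Sections~\ref{sec:canon} and~\ref{sec:conseq}]
\label{thm:intro-basis}
For every finite set $A$ there is an explicit finite set $\Bas$ of operations of Baire class $1$ with the following properties.
\begin{enumerate}
\item A Borel operation on $A$ is discontinuous iff it has a minor in $\Bas$.
\item The fiber over any finitary clone $G$ on $A$ has at most $|\Bas|$ atoms, each generated by $G$ and a member of $\Bas$.
Every clone in the fiber other than $\ang{G}$ contains an atom.
\end{enumerate}
\end{theorem}

It follows that one can decide, given finite structures $\mathbb{A}$ and $\mathbb{B}$, whether all Borel homomorphisms $\mathbb{A}^\omega \to \mathbb{B}$ are continuous.
We also obtain a purely finitary consequence: a finite set carries only finitely many minimal non-supernilpotent clones.

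We next turn to the top of the fiber.
An operation $\nu$ of arity at least $3$ is a \defn{near-unanimity operation} if it returns $a$ whenever all but at most one of its arguments equal $a$.
A \defn{limit operation} is an operation $\ell : A^\omega \to A$ that sends each eventually constant sequence to its eventual value, such as $\liminf$ on a lattice.

\begin{theorem}[see Section~\ref{sec:top}]
\label{thm:intro-nu}
For a finitary clone $G$ on a finite set $A$, the following are equivalent.
\begin{enumerate}
\item $G$ contains a near-unanimity operation.
\item If $P \subseteq A^\omega \times A$ is analytic and each finite subset of $P$ lies on the graph of a term, then $P$ lies on the graph of a member of $\Lim(G)$.
\item The same holds for compact $P$.
\end{enumerate}
If these hold, then $\Lim(G) = \Top{G}$.
Moreover, this clone contains a limit operation, and is generated by $G$ together with any one limit operation in it.
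\end{theorem}

For the clone of all operations on $2$, statement (b) is Lusin's separation theorem, and for the monotone clone it is Dyck's.
The last assertion also gives generators for the clone of Borel families with the $k$-ary intersection property.
These were found in \cite{CZ} for $k \le 2$ and left open for $k \ge 3$; see Example~\ref{ex:T0k}.

The proofs do not use any classification of finitary clones.
A Baire category argument finds a copy of the countable conjunction inside every discontinuous function (Lemma~\ref{lem:cube}).
The dual Ramsey theorem then makes the function uniform on all its other inputs, and its finite version lets us assemble finitary counterexamples to supernilpotence into one convergent sequence.
For Theorem~\ref{thm:intro-nu}, we convert a near-unanimity operation into a limit operation by removing its arguments one at a time (Proposition~\ref{prop:limit}).
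The two operations together suffice to run a separation argument.

\subsection{Related work and future directions}

The closest earlier work is \cite{CZ}, where the equivalence of (a) and (c) in Theorem~\ref{thm:intro-rigid} is obtained for $A = 2$, with ``affine'' in place of ``supernilpotent''.
That paper also proves several dichotomies that extract a simplest discontinuous Boolean function from a given one.
They are the model for Theorem~\ref{thm:intro-basis}.

Borel polymorphisms also arise in the study of Borel constraint satisfaction problems, begun by Thornton \cite{Thornton}.
Greb\'ik and Vidny\'anszky \cite[\S5]{GV} suggested discontinuity as a first notion of non-triviality for them.
They observed that $K_2$ has a discontinuous Borel polymorphism, while $K_3$ and linear equations over $\mathbb{F}_2$ do not.
Theorem~\ref{thm:intro-rigid} and Corollary~\ref{cor:decide} settle this question for every finite structure.

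Higher commutators were introduced by Bulatov \cite{Bulatov}, and supernilpotence was developed for Mal'cev algebras by Aichinger and Mudrinski \cite{AM}.
Kearnes and Szendrei \cite{KS} showed that every finite supernilpotent algebra is nilpotent.
Ramsey theory has been applied to supernilpotent algebras before, for instance to solving equations \cite{Kompatscher}.
Theorem~\ref{thm:intro-nu} is a Borel counterpart of the interpolation theorem of Baker and Pixley \cite{BP}.
We credit the other ideas that we borrow where they are used.

We do not describe the clones in the middle of a fiber.
There can be uncountably many of them even over a clone with a majority operation (Example~\ref{ex:wadge}), and we do not know a criterion for a fiber to be finite.
Theorem~\ref{thm:intro-nu} characterizes the extension property for \emph{partial} operations.
The equality $\Lim(G) = \Top{G}$ for total operations is weaker, since it also holds for supernilpotent $G$.
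We do not know whether it holds whenever $G$ contains a Mal'cev operation, or more generally a cube operation.

\section{Clone theory}

We refer to \cite{Lau} for finitary clones and to \cite{Kechris} for descriptive set theory.
The results of Section~\ref{sec:bottom} use minors but not composition, so we set up the definitions for functions between two different sets.

\subsection{Minors and closures}

\begin{convention}
Throughout, $A$ and $B$ are nonempty finite sets with the discrete topology.
An \defn{arity} is a nonempty countable set, identified with some $n \le \omega$ when convenient.
Powers carry the product topology.
By compactness, a function $A^I \to B$ is continuous iff it depends on only finitely many variables.
\end{convention}

\begin{definition}
Given $f : A^I \to B$ and $s : I \to J$, the \defn{minor} $f^s : A^J \to B$ is defined by $f^s(x) := f(x \circ s)$.
It is a \defn{finite minor} if $J$ is finite.

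A \defn{minion} is a set $M$ of finitary functions $A^n \to B$ that is closed under finite minors.
Its \defn{terms} are the minors of its members, of any arity.
Its \defn{closure} $\overline{M}$ is the set of functions $A^I \to B$ all of whose finite minors belong to $M$.
\end{definition}

\begin{lemma}
\label{lem:closure}
A function belongs to $\overline{M}$ iff it agrees with a term on each finite set of inputs.
The set $\overline{M}$ is closed under minors and pointwise limits, and its continuous members are the terms.
\end{lemma}
\begin{proof}
Let $f \in \overline{M}$, and let $E \subseteq A^I$ be finite.
There is a surjection $s$ from $I$ to a finite set $J$ through which all members of $E$ factor.
If $r : J \to I$ is a section of $s$, then the term $(f^s)^r$ agrees with $f$ on $E$.
Conversely, a finite minor of $f$ involves only finitely many values of $f$, so it is also a minor of any term with those values.
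The remaining claims follow.
\end{proof}

A finitary clone $G$ is a minion with $B = A$.
By Lemma~\ref{lem:closure}, $\overline{G}$ is a clone with finitary part $G$.
Any clone with finitary part $G$ contains all terms and, being closed under minors, is contained in $\overline{G}$.
The fiber over $G$ is therefore the interval $[\ang{G}, \Top{G}]$, as observed in \cite[\S2.4]{CZ}.
For operations $f, g, \dotsc$, we write $\ang{G, f, g, \dotsc}$ for the clone of countable-arity operations that they generate together with $G$.

\subsection{Limits of terms}

\begin{definition}
For a finitary clone $G$, let $\Lim(G)$ be the smallest set of operations that contains the terms and is closed, in each arity, under pointwise limits of sequences.
\end{definition}

\begin{lemma}
\label{lem:lim}
$\Lim(G)$ is a Borel clone over $G$.
If $g \in \Lim(G)$ has arity $\omega$, $\mu$ is a finite Borel measure on $A^\omega$, and $\varepsilon > 0$, then some term differs from $g$ only on a set of measure less than $\varepsilon$.
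\end{lemma}
\begin{proof}
Lemma~\ref{lem:closure} gives $\Lim(G) \subseteq \Top{G}$.
By induction on one argument at a time, a term applied to members of $\Lim(G)$ yields a member of $\Lim(G)$.
The set of operations with this property is closed under pointwise limits, so it includes $\Lim(G)$.
Thus $\Lim(G)$ is a clone.
The approximation property holds for terms and passes to pointwise limits by dominated convergence.
\end{proof}

\subsection{Term conditions}

\begin{notation}
Suppose we are given $x, y \in A^I$ and pairwise disjoint \defn{blocks} $I_i \subseteq I$, for $i < k \le \omega$.
For $S \subseteq k$, let $x^S$ be the input that agrees with $y$ on $\bigcup_{i \in S} I_i$ and with $x$ elsewhere.
We call the family $(x^S)_{S \subseteq k}$ a \defn{$k$-cube}.
We may always assume that the blocks cover $I$, by adding the remaining coordinates to $I_0$ and making $y$ equal to $x$ on them.
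\end{notation}

\begin{definition}
\label{def:tc}
Let $1 \le k < \omega$.
A function $f : A^I \to B$ satisfies the \defn{$k$-dimensional term condition} if for every cube with blocks $I_0, \dotsc, I_k$,
\[
\bigl(f(x^S) = f(x^{S \cup \{k\}}) \text{ for all nonempty } S \subseteq k\bigr)
\implies f(x) = f(x^{\{k\}}).
\]
A minion or finitary clone is \defn{supernilpotent} if, for some $k$, all its members satisfy this condition.
\end{definition}

For the clone of term operations of an algebra, the condition says that the $(k+1)$-ary higher commutator $[1, \dotsc, 1]$ is trivial \cite{AM, KS}.
The case $k = 1$ defines abelian algebras.

\begin{definition}
A $k$-cube, $1 \le k \le \omega$, is \defn{conjunctive} for $f$ if there is $b \in B$ such that
\[
f(x) \ne b \qquad\text{and}\qquad f(x^S) = b \quad\text{for all nonempty } S \subseteq k.
\]
\end{definition}

For finite $k$, a conjunctive $(k+1)$-cube violates the $k$-dimensional term condition.

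\section{The bottom of a fiber}
\label{sec:bottom}

\subsection{Conjunctions in discontinuous functions}

The construction of the intervals in the next proof is the one used by Talagrand \cite{Talagrand} to characterize meager filters.

\begin{lemma}
\label{lem:cube}
Every discontinuous Baire measurable function $f : A^\omega \to B$ has a conjunctive $\omega$-cube.
\end{lemma}
\begin{proof}
For $b \in B$, let $O_b$ be the largest open set in which $f^{-1}(b)$ is comeager.
The union of these finitely many sets is dense, so their closures cover $A^\omega$.
If $f$ took the value $b$ throughout $\overline{O_b}$ for every $b$, then each $f^{-1}(b)$ would be closed and $f$ would be continuous.
Hence there are $b \in B$ and $x \in \overline{O_b}$ with $f(x) \ne b$.
Fix dense open sets $V_0 \supseteq V_1 \supseteq \dotsb$ such that $O_b \cap \bigcap_n V_n \subseteq f^{-1}(b)$.

We choose consecutive nonempty finite intervals $J_0, J_1, \dotsc$ partitioning $\omega$, and the values of $y \in A^\omega$ on them, so that:
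\begin{enumerate}[label=(\roman*)]
\item every input that agrees with $x$ before $J_n$ and with $y$ on $J_n$ lies in $O_b$;
\item every input that agrees with $y$ on $J_n$ lies in $V_n$.
\end{enumerate}
At stage $n$, an initial part of $y|J_n$ can be chosen to ensure (i), because $x \in \overline{O_b}$.
There are finitely many possible assignments to the coordinates before $J_n$.
Treating them in turn, and using that $V_n$ is dense and open, we lengthen $y|J_n$ until (ii) holds.

Partition $\omega$ into infinite sets $N_0, N_1, \dotsc$, and put $I_i := \bigcup_{n \in N_i} J_n$.
Let $S \subseteq \omega$ be nonempty.
Applying (i) to the least $n \in \bigcup_{i \in S} N_i$ gives $x^S \in O_b$.
By (ii), $x^S$ lies in infinitely many of the $V_n$, hence in all of them.
So $f(x^S) = b$.
\end{proof}

\subsection{Canonical minors}
\label{sec:canon}

We first replace each block of a cube by a tuple of variables of fixed length.

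\begin{notation}
\label{not:blocks}
Let $\Sigma := A^{A \times A}$, and let $\lt, \rt \in \Sigma$ be the first and second projections.
We regard a function on $\Sigma^k$ as a function on $A^{k \times A \times A}$.
A minor of it along a map $k \to m$ is then also a minor as a function of $A$-valued variables.

Suppose we are given $f : A^I \to B$ and a $k$-cube whose blocks cover $I$.
Define $s : I \to k \times A \times A$ by $s(n) := (i, x_n, y_n)$ for $n \in I_i$.
The minor $f^s : \Sigma^k \to B$ satisfies
\[
f^s(w) = f(x^S) \qquad \text{for } w \in \{\lt, \rt\}^k \text{ and } S = \{i \mid w_i = \rt\}.
\]
We call it the \defn{block minor} of the cube.
\end{notation}

\begin{definition}
For $w \in \Sigma^k$, $1 \le k \le \omega$, let $\fo(w)$ be the finite word listing the distinct letters of $w$ in order of first occurrence.
A function $h$ on $\Sigma^k$ is \defn{canonical} if $h(w)$ depends only on $\fo(w)$.
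\end{definition}

Finitary functions of this kind were studied by Lehtonen \cite{Lehtonen}.
A surjection $r : k \to j$, where $j \le k \le \omega$, is \defn{rigid} if $\min r^{-1}(0) < \min r^{-1}(1) < \dotsb$.
Rigid surjections correspond to partitions of $k$ into $j$ parts, and they are closed under composition.
We use the following two dual Ramsey theorems.

\begin{theorem}[Graham--Rothschild \cite{GR}, Carlson--Simpson \cite{CS}]
\label{thm:ramsey}
Let $1 \le j < \omega$, and let $C$ be a finite set.
\begin{enumerate}
\item For each finite $m \ge j$ there is a finite $k$ with the following property.
For every $C$-coloring of the rigid surjections $k \to j$, there is a rigid $q : k \to m$ such that the maps $r \circ q$, for $r : m \to j$ rigid, all have the same color.
\item The same property holds with $k = m = \omega$ for Borel colorings.
\end{enumerate}
\end{theorem}

\begin{lemma}
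\label{lem:canon}
Let $C$ be a finite set.
\begin{enumerate}
\item For each finite $m \ge |\Sigma|$ there is a finite $k$ such that every $h : \Sigma^k \to C$ has a canonical minor along a surjection $k \to m$.
\item Every Borel $h : \Sigma^\omega \to C$ has a canonical minor along a surjection $\omega \to \omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
Color each rigid $r : k \to j$ by the function $h^r : \Sigma^j \to C$.
In case (b) this coloring is Borel.
Apply Theorem~\ref{thm:ramsey} successively for $j = 1, \dotsc, |\Sigma|$; homogeneity for one value of $j$ is kept at later steps.
We obtain a rigid $q : k \to m$ such that, for each such $j$, the function $h^{r \circ q}$ is the same for all rigid $r : m \to j$.
Every $w \in \Sigma^m$ can be written as $\fo(w) \circ r$ with $r$ rigid.
So $h^q(w) = h^{r \circ q}(\fo(w))$ depends only on $\fo(w)$.
\end{proof}

\begin{definition}
Let $\Bas = \Bas(A,B)$ be the set of canonical functions $h : \Sigma^\omega \to B$ that take a single value on $\{\lt, \rt\}^\omega \setminus \{\lt^\omega\}$ and a different value at $\lt^\omega$.
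\end{definition}

The set $\Bas$ is finite, because there are finitely many words without repeated letters.
Each $h \in \Bas$ is discontinuous at $\lt^\omega$.
It has Baire class $1$, since $h(w) = \lim_n h(w_0, \dotsc, w_n, w_n, w_n, \dotsc)$.

\begin{theorem}
\label{thm:basis}
A Borel function $f : A^\omega \to B$ is discontinuous iff it has a minor in $\Bas$.
\end{theorem}
\begin{proof}
Minors of continuous functions are continuous.
Conversely, let $f$ be discontinuous.
Let $h : \Sigma^\omega \to B$ be the block minor of a conjunctive $\omega$-cube for $f$, given by Lemma~\ref{lem:cube}.
It is Borel, constant on $\{\lt, \rt\}^\omega \setminus \{\lt^\omega\}$, and different at $\lt^\omega$.
If $q : \omega \to \omega$ is surjective, then $w \circ q = \lt^\omega$ iff $w = \lt^\omega$, so $h^q$ has the same properties.
By Lemma~\ref{lem:canon}(b), some such $h^q$ is canonical.
\end{proof}

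\subsection{Automatic continuity}
\label{sec:auto}

\begin{theorem}
\label{thm:auto}
For a minion $M$ of functions $A^n \to B$, the following are equivalent.
\begin{enumerate}
\item $M$ is supernilpotent.
\item For some finite $k$, no member of $M$ has a conjunctive $k$-cube.
\item Every Baire measurable member of $\overline{M}$ is continuous.
\item Every Borel member of $\overline{M}$ is continuous.
\item $\overline{M} \cap \Bas = \emptyset$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a)$\implies$(b) was noted above, and (c)$\implies$(d) is trivial.
Since $\overline{M}$ is closed under minors, Theorem~\ref{thm:basis} gives (d)$\iff$(e).

(b)$\implies$(c):
A discontinuous Baire measurable $f \in \overline{M}$ has a conjunctive $k$-cube for every finite $k$, by Lemma~\ref{lem:cube}.
The block minor of this cube is a finite minor of $f$.
It therefore belongs to $M$, and it has a conjunctive $k$-cube as well.

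(d)$\implies$(a):
Suppose that $M$ is not supernilpotent.
For each $k$, take the block minor of a cube violating the $k$-dimensional term condition, and write it with the last block separated.
This is a function $f_k : \Sigma^k \times \Sigma \to B$ in $M$ such that
\begin{equation}
\label{eq:fail}
f_k(w, \lt) = f_k(w, \rt) \iff w \ne \lt^k,
\qquad\text{for all } w \in \{\lt, \rt\}^k.
\end{equation}
Property \eqref{eq:fail} is preserved when we take a minor in the variable $w$ along a surjection.
Regard $f_k$ as a function $\Sigma^k \to B^\Sigma$ and apply Lemma~\ref{lem:canon}(a).
For every $m \ge |\Sigma|$ we obtain a member of $M$ satisfying \eqref{eq:fail} and having the form
\[
(w, v) \longmapsto g_m(\fo(w), v), \qquad w \in \Sigma^m,\ v \in \Sigma.
\]
The functions $g_m$ all have the same finite domain, so one function $g$ occurs for infinitely many $m$.
Define $f : \Sigma^\omega \times \Sigma \to B$ by $f(w,v) := g(\fo(w), v)$.
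For each $w$, we have $\fo(w|m) = \fo(w)$ for all large $m$.
Hence $f$ is the pointwise limit of a sequence of terms, and so is a Borel member of $\overline{M}$.

By \eqref{eq:fail}, we have $f(\lt^n \rt^\omega, \lt) = f(\lt^n \rt^\omega, \rt)$ for all $n$, whereas $f(\lt^\omega, \lt) \ne f(\lt^\omega, \rt)$.
Since $\lt^n \rt^\omega \to \lt^\omega$, the function $f$ is discontinuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-rigid}]
The fiber over $G$ is a single point iff $\Top{G} = \ang{G}$.
By Lemma~\ref{lem:closure}, this is condition (d) of Theorem~\ref{thm:auto} for $M = G$.
\end{proof}

\begin{remark}
The discontinuous function in the proof of (d)$\implies$(a) is a limit of terms.
So the conditions of Theorem~\ref{thm:intro-rigid} are also equivalent to $\Lim(G) = \ang{G}$.
\end{remark}

\subsection{Minimal and maximal clones}
\label{sec:conseq}

\begin{proof}[Proof of Theorem~\ref{thm:intro-basis}]
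Take $\Bas = \Bas(A,A)$.
Part (a) is Theorem~\ref{thm:basis}.
A clone $F \ne \ang{G}$ in the fiber over $G$ contains a discontinuous operation, hence some $h \in \Bas$.
So $F$ includes one of the finitely many clones $\ang{G,h}$ with $h \in \Bas \cap \overline{G}$.
All of these lie in the fiber and differ from $\ang{G}$, so the minimal ones among them are exactly the atoms.
\end{proof}

\begin{corollary}
On a finite set there are finitely many minimal non-supernilpotent finitary clones, and every non-supernilpotent finitary clone includes one of them.
\end{corollary}
\begin{proof}
For $h \in \Bas$, let $G_h$ be the clone generated by the finite minors of $h$.
By Theorem~\ref{thm:auto}, a finitary clone fails to be supernilpotent iff it includes some $G_h$.
\end{proof}

\begin{corollary}
\label{cor:decide}
There is an algorithm that decides, given finite structures $\mathbb{A}, \mathbb{B}$ in the same finite relational signature, whether every Baire measurable homomorphism $\mathbb{A}^\omega \to \mathbb{B}$ is continuous.
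In particular, it is decidable whether the polymorphism clone of a finite structure is supernilpotent.
\end{corollary}
\begin{proof}
The homomorphisms $\mathbb{A}^n \to \mathbb{B}$, $n < \omega$, form a minion whose closure consists of the homomorphisms from countable powers.
By Theorem~\ref{thm:auto}, it suffices to decide for each $h \in \Bas$ whether $h$ is a homomorphism.
An $r$-tuple of inputs for $h$ is a sequence of columns in $\Sigma^r$.
Deleting repeated columns changes neither the relations that hold between the inputs nor their images under $\fo$.
So only sequences of at most $|\Sigma|^r$ columns need to be examined.
\end{proof}

We can also read off the Borel form of Rosenberg's completeness criterion.
Recall that a finite set carries finitely many maximal finitary clones, listed explicitly by Rosenberg, and that every proper finitary clone lies in one of them; see \cite{Lau}.

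\begin{corollary}
Let $|A| \ge 2$.
The maximal proper Borel clones on $A$ are the clone of all continuous operations, and the clones $\Top{G}$ for which $G$ is a maximal finitary clone that is not supernilpotent.
Every proper Borel clone lies in one of them.
\end{corollary}
\begin{proof}
Name two elements of $A$ as $0$ and $1$.
Suppose a Borel clone contains all finitary operations and a discontinuous one.
Composing the latter with unary operations, and using Lemma~\ref{lem:cube}, we get an operation that restricts to the countable conjunction on $\{0,1\}^\omega$.
With the finitary operations, this generates the indicator of every Borel set, and hence every Borel operation.
So the continuous operations form a maximal proper Borel clone.

Any Borel clone that omits a finitary operation lies in $\Top{G}$ for a maximal finitary clone $G$.
Any Borel clone properly including $\Top{G}$ contains all finitary operations.
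Thus $\Top{G}$ is maximal iff it contains a discontinuous operation, and otherwise it lies in the continuous clone.
Now apply Theorem~\ref{thm:intro-rigid}.
\end{proof}

\section{The top of a fiber}
\label{sec:top}

Throughout this section, $G$ is a finitary clone on $A$.

\subsection{Limit operations}

A sequence of compositions of self-maps of $A$ need not converge.
The next lemma forces convergence by using a decreasing chain of idempotents, as in the construction of idempotents in the minimal ideal of a profinite semigroup \cite{AV}.

\begin{lemma}
\label{lem:idem}
Let $g_n(v,x)$, $n < \omega$, be operations in $\Lim(G)$, where $v$ ranges over $A$ and $x$ over $A^I$.
There is $e(v,x) \in \Lim(G)$ such that the following hold for all $x \in A^I$ and $a \in A$.
\begin{enumerate}
\item If $g_n(a,x) = a$ for all $n$, then $e(a,x) = a$.
\item If moreover one of the maps $g_n(-,x)$ is constant, then $e(v,x) = a$ for all $v$.
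\end{enumerate}
\end{lemma}
\begin{proof}
Fix $x$, and regard $g_n$ as a self-map of $A$.
Put $N := |A|!$, so that the $N$th power of any self-map of $A$ is idempotent.
Define
\[
e_0 := \mathrm{id}, \qquad e_{n+1} := (e_n \circ g_n \circ e_n)^N.
\]
As a function of $(v,x)$, each $e_n$ belongs to the clone $\Lim(G)$.
For fixed $x$, the maps $e_n$ are idempotent and satisfy $e_{n+1} = e_n \circ e_{n+1} = e_{n+1} \circ e_n$, so their images decrease.
If $e_n$ and $e_{n+1}$ have the same image, then $e_{n+1}$ is the identity on that image, and so $e_{n+1} = e_{n+1} \circ e_n = e_n$.
The sequence therefore stabilizes for each $x$, and its limit $e$ lies in $\Lim(G)$.
A point fixed by all the $g_n$ is fixed by all the $e_n$.
If $g_n$ is constant, then so is $e_m$ for every $m > n$.
\end{proof}

\begin{proposition}
\label{prop:limit}
If $G$ contains a near-unanimity operation, then $\Lim(G)$ contains a limit operation.
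\end{proposition}
\begin{proof}
Let $\nu \in G$ be a near-unanimity operation of arity $m$.
For $j = m, m-1, \dotsc, 0$, we construct $\ell_j(u_1, \dotsc, u_j; y) \in \Lim(G)$, where $y$ ranges over $A^\omega$, such that for all $a \in A$:
\begin{enumerate}[label=(\roman*$_j$)]
\item if $y$ is constantly $a$, and at most one of the $u_i$ differs from $a$, then $\ell_j(u; y) = a$;
\item if $y$ is eventually $a$, and all the $u_i$ equal $a$, then $\ell_j(u; y) = a$.
\end{enumerate}
Then $\ell_0$ is a limit operation.

Start with $\ell_m(u; y) := \nu(u)$.
Given $\ell_j$ with $j \ge 1$, let $u = (u_1, \dotsc, u_{j-1})$ and put
\[
g_n(v, u, y) := \ell_j(u, v; y_n, y_{n+1}, y_{n+2}, \dotsc).
\]
Let $e$ be given by Lemma~\ref{lem:idem}, and define $\ell_{j-1}(u; y) := e(y_0, u, y)$.

Suppose that $y$ is constantly $a$ and at most one entry of $u$ differs from $a$.
By (i$_j$), every $g_n$ fixes $a$.
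Hence so does $e$, and since $y_0 = a$ we get (i$_{j-1}$).

Now suppose that $y$ is eventually $a$ and all entries of $u$ equal $a$.
By (ii$_j$), every $g_n$ fixes $a$.
For large $n$ the sequence $(y_n, y_{n+1}, \dotsc)$ is constant, so by (i$_j$) the map $g_n$ takes the value $a$ for every $v$.
Thus $e$ is constantly $a$, which gives (ii$_{j-1}$).
\end{proof}

\subsection{Interpolation}

The next proof combines the induction of Baker and Pixley \cite{BP} with the scheme of the classical proofs of Novikov's separation theorem and Choquet's capacitability theorem; see \cite[\S\S28, 30]{Kechris}.

\begin{theorem}
\label{thm:interp}
Suppose that $G$ contains a near-unanimity operation $\nu$ of arity $k+1$, and let $\ell$ be any limit operation on $A$.
Let $P \subseteq A^\omega \times A$ be analytic.
If every set of at most $k$ points of $P$ lies on the graph of a term, then $P$ lies on the graph of a member of $\ang{G, \ell}$.
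\end{theorem}
\begin{proof}
Call a subset of $P$ \emph{good} if it lies on the graph of a member of $\ang{G,\ell}$.
We need two closure properties.
\begin{enumerate}[label=(\arabic*)]
\item \emph{The union of an increasing sequence of good sets is good.}
If $g_0, g_1, \dotsc$ are witnesses for the sets, then $\ell(g_0, g_1, \dotsc)$ is a witness for their union.
\item \emph{If $Q_1 \cup \dotsb \cup Q_m$ is not good, then some union of at most $k$ of the $Q_i$ is not good.}
We may assume that the union of any $m-1$ of these sets is good, and must show that $m \le k$.
If $m > k$, choose a witness $g_i$ for $\bigcup_{j \ne i} Q_j$, for $i = 1, \dotsc, k+1$.
Each point of the full union lies on the graphs of all but at most one of the $g_i$.
So it lies on the graph of $\nu(g_1, \dotsc, g_{k+1})$, a contradiction.
\end{enumerate}

Suppose that $P$ is not good.
Then it is nonempty, so there is a continuous surjection $\pi : \omega^\omega \to P$.
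For $s \in \omega^{<\omega}$, let $P_s$ be the image under $\pi$ of the set of extensions of $s$.
We choose sets $T_n \subseteq \omega^n$ of size at most $k$ such that $\bigcup_{s \in T_n} P_s$ is not good, starting with $T_0 = \{\emptyset\}$.
Given $T_n$, property (1) yields a finite set of immediate successors of members of $T_n$ for which the union of the sets $P_s$ is not good.
By (2), we may shrink this set to a set $T_{n+1}$ of size at most $k$.

The tree $T := \bigcup_n T_n$ has at most $k$ infinite branches.
By hypothesis, their images under $\pi$ lie on the graph $\Gamma$ of a term.
Since terms are continuous, $\Gamma$ is open in $A^\omega \times A$.
Therefore the subtree $\{s \in T \mid P_s \not\subseteq \Gamma\}$ has no infinite branch, and it is finite by K\"onig's lemma.
For large $n$ we get $\bigcup_{s \in T_n} P_s \subseteq \Gamma$, contrary to the choice of $T_n$.
\end{proof}

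\subsection{Necessity of near-unanimity}

We now construct one compact partial operation whose extendability forces a near-unanimity operation.
It is adapted from the filter that Solecki \cite{Solecki} used to describe the failure of Fatou's lemma along filters.
We add an independent bit to each coordinate, in order to rule out cancellation in modules.

\begin{definition}
\label{def:test}
Let $\lambda$ be the fair coin measure on $2^\omega$.
List all clopen subsets of $2^\omega$ of measure at most $1/2$ as $W_0, W_1, \dotsc$.
By inserting copies of $\emptyset$, arrange that membership of $z$ in $W_n$ depends only on $z_0, \dotsc, z_{n-1}$.
Put
\[
U_n := \{z \in 2^\omega \setminus W_n \mid z_n = 1\},
\]
so that $\lambda(U_n) \ge 1/4$.
For $c, d \in A$ and $z \in 2^\omega$, define $x_z^{c,d} \in A^\omega$ by
\[
x_z^{c,d}(n) := \begin{cases} c & \text{if } z \in U_n, \\ d & \text{otherwise}. \end{cases}
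\]
Finally, let $P_A := \{(x_z^{c,d}, d) \mid z \in 2^\omega,\ c, d \in A\}$.
\end{definition}

The set $P_A$ is compact.
Any finitely many points $z$ lie in a common $W_n$, so each finite subset of $P_A$ lies on the graph of a projection.

An operation $t(x_0, \dotsc, x_{m-1})$ is a \defn{cube operation} if, for each $n < m$, it satisfies an identity $t(u_0, \dotsc, u_{m-1}) = v$ in two variables $u, v$, where $u_j \in \{u,v\}$ for all $j$ and $u_n = u$.
We use the following known fact.

\begin{theorem}[\cite{BIMMVW}, \cite{FM}]
\label{thm:cube}
Let $t$ be an idempotent cube operation on $A$ that does not generate a near-unanimity operation.
Then the variety generated by $(A,t)$ contains an algebra whose underlying set is a nontrivial abelian group, and in which
\[
t(x_0, \dotsc, x_{m-1}) = \sum_{n < m} \alpha_n(x_n)
\]
for group endomorphisms $\alpha_n$ that sum to the identity.
\end{theorem}

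Indeed, by \cite{BIMMVW} a variety with a cube term is congruence modular, and it has a near-unanimity term if it is congruence distributive.
By \cite{FM}, a congruence modular variety that is not congruence distributive contains an algebra with a nonzero abelian congruence.
By idempotence, a nontrivial class of that congruence is an abelian subalgebra, and abelian algebras in such a variety are affine.

\begin{proposition}
\label{prop:converse}
If $P_A$ lies on the graph of a member of $\Lim(G)$, then $G$ contains a near-unanimity operation.
\end{proposition}
\begin{proof}
Let $\mu$ be the sum, over all $c, d \in A$, of the images of $\lambda$ under the maps $z \mapsto x_z^{c,d}$.
By Lemma~\ref{lem:lim}, there is $t \in G$, of some arity $m$, such that the set
\[
Z := \{z \in 2^\omega \mid t(x_z^{c,d}|m) = d \text{ for all } c, d \in A\}
\]
has $\lambda(Z) > 3/4$.
Each $z \in Z$ thus specifies a two-variable identity satisfied by $t$.
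Taking $c = d$ shows that $t$ is idempotent.
Since $\lambda(U_n) \ge 1/4$, the set $Z$ meets every $U_n$, and so $t$ is a cube operation.

Suppose that $t$ does not generate a near-unanimity operation.
The identities specified by $Z$ also hold in the algebra given by Theorem~\ref{thm:cube}.
Evaluating them there with $d = 0$ and some $c \ne 0$, we get
\begin{equation}
\label{eq:sum}
\sum_{n < m,\ z \in U_n} \alpha_n(c) = 0 \qquad \text{for all } z \in Z.
\end{equation}
Since $\sum_{n<m} \alpha_n(c) = c \ne 0$, there is a greatest $n$ with $\alpha_n(c) \ne 0$.
Flipping the $n$th bit is a measure-preserving involution of $2^\omega \setminus W_n$.
It changes membership in $U_n$, and leaves membership in $U_j$ unchanged for $j < n$.
It therefore changes the sum in \eqref{eq:sum} by $\pm\alpha_n(c)$, so at most one point of each flipped pair lies in $Z$.
This gives $\lambda(2^\omega \setminus Z) \ge \frac12 \lambda(2^\omega \setminus W_n) \ge 1/4$, a contradiction.
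\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-nu}]
Assume (a).
Proposition~\ref{prop:limit} gives a limit operation $\ell \in \Lim(G)$.
Then $\ang{G,\ell} \subseteq \Lim(G)$, so Theorem~\ref{thm:interp} yields (b).
The implication (b)$\implies$(c) is trivial, and (c)$\implies$(a) follows from Proposition~\ref{prop:converse}.

Now assume these conditions, and let $\ell$ be any limit operation in $\Top{G}$.
Applying Theorem~\ref{thm:interp} to the graph of an arbitrary member of $\Top{G}$ gives $\Top{G} = \ang{G,\ell}$.
Since $\ell$ can be chosen in $\Lim(G)$, we also have $\Top{G} = \Lim(G)$.
\end{proof}

\subsection{Examples}

\begin{example}
Let $G$ be the clone of term operations of a finite lattice.
It contains a majority operation, and $\liminf$ is a limit operation in $\Lim(G)$.
So a Borel operation that agrees with a lattice term on each finite set of inputs can be built from the variables by countable meets and joins.
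\end{example}

\begin{example}
\label{ex:T0k}
For $2 \le k < \omega$, let $G_k$ consist of the finitary functions $f$ on $2$ such that any $k$ strings in $f^{-1}(1)$ have a $1$ in a common coordinate.
This clone contains the near-unanimity operation ``at least $k$ of the $k+1$ inputs are $1$''.
The closure $\overline{G_k}$ consists of the countable-arity functions with the same intersection property, and it contains $\liminf$.
Hence the Borel functions with the $k$-ary intersection property are generated by the finitary ones and $\liminf$.
In \cite[\S4.4]{CZ} this is proved for $k = 2$, and for larger $k$ up to agreement on countable sets of inputs.
\end{example}

On two elements, our results also determine the range of the equality for total operations.

\begin{corollary}
For a finitary clone $G$ on $2$, we have $\Lim(G) = \Top{G}$ iff $G$ consists of affine functions or contains a near-unanimity operation.
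\end{corollary}
\begin{proof}
One direction follows from Theorems~\ref{thm:intro-rigid} and~\ref{thm:intro-nu}.
In the remaining cases, Post's classification shows that, up to exchanging $0$ and $1$, we have $\wedge \in G$, and each member of $G$ is either constantly $1$ or bounded above by one of its variables.

The strings $x_z^{0,1}$ of Definition~\ref{def:test} form a compact set with the finite intersection property.
They therefore generate a proper $F_\sigma$ filter; let $f$ be its indicator.
Each finite minor of $f$ is a nonempty conjunction of variables, so $f \in \Top{G}$.
Suppose $f \in \Lim(G)$.
Apply Lemma~\ref{lem:lim} to the image of $\lambda$ under $z \mapsto x_z^{0,1}$, plus a unit mass at $0^\omega$.
We get a term $t$ with $t(0^\omega) = 0$ and $\lambda\{z \mid t(x_z^{0,1}) = 0\} < 1/4$.
But $t$ is bounded above by some variable $x_n$, so $t(x_z^{0,1}) = 0$ for all $z \in U_n$, a contradiction.
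\end{proof}

Our last example shows that finitely many atoms and a finitely generated top do not make a fiber small.

\begin{example}
\label{ex:wadge}
Let $A = 2 \times 2$, and let $p : A \to 2$ be the first projection, applied coordinatewise to strings.
Let $G$ consist of the finitary operations $f$ such that $p(f(x))$ depends only on $p(x)$.
It contains the coordinatewise majority operation.

For $1 \le \xi < \omega_1$, let $F_\xi$ consist of the operations $f : A^n \to A$ in $\overline{G}$ with two properties.
First, $p \circ f$ is continuous.
Second, $2^n$ has a finite partition into $\mathbf{\Delta}^0_\xi$ sets such that $f$ agrees with a term on the $p$-preimage of each piece.

Each $F_\xi$ is a clone.
Given a composite $f(g_0, g_1, \dotsc)$, pull back the partition for $f$ along the continuous map that $(g_0, g_1, \dotsc)$ induces on first coordinates.
On each piece only finitely many $g_i$ matter, so we may refine by their partitions.

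For $Q \subseteq 2^\omega$ with indicator $1_Q$, the operation $x \mapsto (p(x_0), 1_Q(p(x)))$ lies in $F_\xi$ iff $Q$ is $\mathbf{\Delta}^0_\xi$.
So the $F_\xi$ form a strictly increasing chain of length $\omega_1$ in the fiber over $G$.
\end{example}

\end{document}
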